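\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\ms}{\mathscr}
\newcommand{\Ot}{\widetilde{\mathrm O}}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\sD}{sD}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

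\title{Fourier--Mukai partners of K3 surfaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is Fourier--Mukai equivalence of K3 surfaces over a base scheme $S$. We assume only that $S$ is connected. It may be non-reduced, non-noetherian or of mixed characteristic, and $2$ need not be invertible on it.

Lieblich and Olsson \cite[Theorem 1.1]{LO1} proved that the Fourier--Mukai partners of a K3 surface over an algebraically closed field of odd characteristic are moduli spaces of sheaves, that they are finite in number, and that there is only one when the Picard number is large. We extend all three assertions to families.

A \emph{K3 surface over $S$} is a smooth proper algebraic space $X\to S$ whose geometric fibers are K3 surfaces. A \emph{partner} of $X$ is a smooth proper algebraic space $Y\to S$ for which some perfect complex on $X\times_SY$ induces a derived equivalence on every geometric fiber. Partners are counted up to $S$-isomorphism. In a family there is a new source of partners: one can \emph{flop} configurations of $(-2)$-curves in special fibers (Section \ref{S:flops}). A flop of $X$ has the same fibers as $X$, so over a field all flops are trivial.

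\begin{thm}\label{T:main}
Let $X$ be a K3 surface over a connected scheme $S$. Let $L=\Pic_{X/S}(S)$ be its Picard lattice and $\rho$ the rank of $L$.
\begin{enumerate}
\item Suppose that $X$ has a relatively ample line bundle $H$. Every projective partner of $X$ is a fine moduli space $M_H(v)$ of stable sheaves on $X/S$, and the partners of $X$ are exactly the flops of its projective partners.
\item Whether or not $X$ is projective, it has only finitely many projective partners, and there are finitely many partners $Y_1,\dots,Y_n$ such that every partner is a flop of some $Y_i$. Both numbers are bounded in terms of the lattice $L$ alone.
\item Suppose that $X$ is projective and that $L^\vee/L$ is generated by $\rho-2$ elements. Then every partner of $X$ is a flop of $X$. The condition on $L$ holds in each of the following cases:
\begin{enumerate}
\item $\rho\geq12$ and $S$ is a $\Q$-scheme;
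\item $\rho\geq12$, $S$ is integral, and the generic fiber is not supersingular;
\item $\rho=22$ and $S$ is integral.
\end{enumerate}
\end{enumerate}
\end{thm}

Taking $S$ to be the spectrum of an algebraically closed field gives the theorem of Lieblich and Olsson, now including characteristic $2$. (In the version of \cite{LO1} that we have used, the threshold in the third assertion is printed as $11$. It has to be $12$; see Example \ref{E:genus}.)

Section \ref{S:examples} shows that the qualifications in Theorem \ref{T:main} are needed. A projective family can have infinitely many non-projective partners. A family with $\rho=13$ can have a projective flop not isomorphic to itself. Over an Artinian base, a family with $\rho=18$ can have a partner which is not a flop.

The proof also classifies the projective partners. Let $X$ be projective and let $N=\Z\oplus L\oplus\Z$, with the Mukai pairing. Call an isotropic vector $v\in N$ \emph{admissible} if $\langle v,N\rangle=\Z$, and \emph{fine} if it pairs to $1$ with the Mukai vector of a perfect complex on $X$. For admissible $v$, the $(-2)$-classes on the geometric fibers cut the hyperbolic space of $v^\perp/\Z v$ into a set $\Ch(v)$ of \emph{chambers} (see \ref{SS:chambers}). Let $\Gamma\subset\Or(N)$ be the finite index subgroup of isometries that act on $L^\vee/L$ as some autoequivalence of $X/S$ does.

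\begin{thm}\label{T:count}
The projective partners of a projective K3 surface $X/S$ correspond bijectively to the $\Gamma$-equivalence classes of pairs $(v,C)$ with $v$ fine and $C\in\Ch(v)$. If $X\to S$ has a section, their number is
$$\sum_{v}\#\bigl(\Gamma_v\backslash\Ch(v)\bigr),$$
where $v$ runs over representatives for the $\Gamma$-orbits of admissible vectors.
\end{thm}

Both theorems rest on a Torelli theorem, whose simplest form is the following.

\begin{thm}\label{T:introtorelli}
Two K3 surfaces over $S$ admit an equivalence preserving the Mukai vector of a point if and only if one is a flop of the other. If the equivalence also preserves the ample cones of the geometric fibers, then the two surfaces are isomorphic over $S$.
\end{thm}

The method of \cite{LO1} is to lift to characteristic $0$, use the results of Mukai \cite{M} and Orlov \cite{O} there, and specialize an isomorphism to the closed fiber. We meet two obstacles. The lattice $L$ may be too large to lift, and an isomorphism of closed fibers says nothing about nilpotent thickenings. Our way around both is Lemma \ref{L:generate}: the isometries of $N$ acting trivially on the discriminant group are generated by isometries that involve at most five divisor classes at a time. The universal deformation of a K3 surface with so few classes has a reduced base which is flat over $\Z$, and over such a base isomorphisms can be recognized in characteristic $0$.

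We recall the closest earlier work. Over $\C$ the partners were counted by Hosono, Lian, Oguiso and Yau \cite{HLOY}. Srivastava \cite{Sr} carried their formula over to ordinary K3 surfaces, and Takamatsu \cite{Ta} proved finiteness over all fields of characteristic $\neq2$. Over algebraically closed fields of odd characteristic, Theorem \ref{T:introtorelli} is \cite[Theorem 6.1]{LO1}, refined in \cite{LO2} and \cite{BY}. In the relative setting, Bridgeland and Maciocia \cite{BM} constructed partners of complex K3 fibrations as moduli spaces. Kurama determined the projective partners of the canonical lift of an ordinary K3 surface in odd characteristic \cite{Ku1}, and proved that a smooth proper scheme over a noetherian base has countably many partners among such schemes \cite{Ku2}. For abelian schemes over a normal base there is a finiteness theorem in \cite{LST}, and for the finiteness of small modifications of complex K3 fibrations see \cite{HPX}.

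\subsection{Outline of the paper}
Section \ref{S:lattice} contains the lattice theory and Section \ref{S:kernels} the deformation theory of kernels. In Section \ref{S:moduli} we realize each pair $(v,C)$ by a moduli space of sheaves. The central result is Theorem \ref{T:torelli}. Flops are constructed in Section \ref{S:flops}, which completes the proof of Theorem \ref{T:introtorelli}. Theorems \ref{T:main} and \ref{T:count} are proved in Sections \ref{S:partners} and \ref{S:finite}, and Section \ref{S:examples} gives the examples. The appendix proves the flatness statement mentioned above.

\subsection{Notation}
We write $\D(X)$ for the category of perfect complexes. An \emph{equivalence} $\D(X)\to\D(Y)$ always means one given by a kernel as above. \emph{Projective} means that there is a line bundle which is ample on every fiber. A \emph{root} is a vector of square $-2$, and a lattice of signature $(1,n)$ is \emph{hyperbolic}.

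\section{The Mukai lattice of a family}\label{S:lattice}

\subsection{Equivalences}
The adjunction maps of \cite[Proposition 3.3]{LO1} are defined over $S$ and commute with base change. By Nakayama's lemma, the locus in $S$ over which a kernel gives an equivalence is open, and an equivalence has an inverse kernel (see also \cite[\S2]{Ku1}).

A partner of a K3 surface is a K3 surface, in every characteristic. Indeed, a geometric fiber has an indecomposable derived category with Serre functor $[2]$, so it is a connected surface with trivial canonical bundle. Its $\ell$-adic Euler characteristic is $24$. Noether's formula gives $\chi(\ms O)=2$, whence $H^1(\ms O)=0$.

\subsection{Mukai vectors}\label{SS:mukai}
Let $X/S$ be a K3 surface. The algebraic space $\Pic_{X/S}$ is separated and unramified over $S$, and it satisfies the valuative criterion of properness for discrete valuation rings. Give $\ms N_X=\Z\times\Pic_{X/S}\times\Z$ the pairing
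$$\langle(r,l,s),(r',l',s')\rangle=ll'-rs'-r's.$$
Put $L(X)=\Pic_{X/S}(S)$ and $N(X)=\ms N_X(S)=U\oplus L(X)$, where $U$ is spanned by $e_0=(1,0,0)$ and $e_2=(0,0,1)$. Since $S$ is connected, $L(X)$ injects into the Picard group of each geometric fiber. It is therefore an even lattice of rank at most $22$ whose radical has rank at most $1$. It is hyperbolic if $X$ is projective.

The line bundles representing a class $l\in L(X)$ form a $\G_m$-gerbe over $S$, on which the determinant of cohomology has weight $2+l^2/2$. So if $l^2>0$, a positive multiple of $l$ comes from $\Pic(X)$. In particular, for projective $X$ the image of $\Pic(X)$ has finite index in $L(X)$.

If $X\to S$ has a section, every element of $N(X)$ is the Mukai vector $v(F)$ of a perfect complex. As sections exist \'etale locally, an equivalence $\Phi:\D(X)\to\D(Y)$ induces an isometry $\ms N_X\to\ms N_Y$. It also induces compatible isometries of the $\ell$-adic Mukai spaces $\widetilde H(X_{\bar s},\Q_\ell)=\bigoplus_iH^{2i}(X_{\bar s},\Q_\ell(i))$. Over a noetherian base on which $\ell$ is invertible these form a map of lisse sheaves. We denote all these maps by $\Phi$.

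\subsection{Stable isometries}
For a nondegenerate even lattice $K$, let $\Ot(K)$ be the group of isometries acting trivially on $K^\vee/K$. If $K$ is contained in another even lattice, primitively or not, then $g\in\Ot(K)$ extends to that lattice by
$$z\longmapsto z+gz_K-z_K,\qquad z_K=\langle z,-\rangle\in K^\vee.$$
Thus $\Ot(K)\subset\Ot(K')$ whenever $K\subset K'$ are both nondegenerate. If $K\subset N(X)$, the same formula makes $g$ act on $\ms N_X$ and on the $\ell$-adic Mukai spaces. On the integral Mukai lattice of a complex fiber it gives a Hodge isometry.

A \emph{stable isometry} of $X$ is a finite composite of such operators, for varying nondegenerate $K\subset N(X)$. Stable isometries are preserved by base change and by conjugation with equivalences. If $N(X)$ is nondegenerate, they are just the elements of $\Ot(N(X))$.

We use the following theorem of Nikulin \cite[Theorem 1.14.2]{N}. It applies in particular to $U\oplus K_0$ for any nondegenerate even $K_0$.

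\begin{thm}\label{T:nikulin}
Let $K$ and $K'$ be even indefinite nondegenerate lattices of the same signature. If $K^\vee/K$ is generated by $\rk K-2$ elements, then every isomorphism between their discriminant forms is induced by an isometry $K\to K'$.
\end{thm}

\begin{lem}\label{L:generate}
Let $L$ be an even hyperbolic lattice. Then $\Ot(U\oplus L)$ is generated by the subgroups $\Ot(U\oplus M)$ with $M\subset L$ hyperbolic of rank at most $5$.
\end{lem}
\begin{proof}
We use induction on $\rk L$, and may assume that $\rk L>5$. Put $N=U\oplus L$. Choose $h\in L$ with $h^2>0$, a primitive $x\in L^\vee$ orthogonal to $h$, and $y\in L$ with $xy=1$. Then $x^2<0$.

Let $g\in\Ot(N)$. Let $M$ be the intersection of $L$ with the $\Q$-span of $h$, $x$, $y$ and the $L_\Q$-components of $gx$ and $gy$. Put $K=U\oplus M$. The vectors $x$ and $gx$ lie in $K^\vee$, and they are primitive there because they pair to $1$ with $y$ and $gy$ respectively. Moreover $gx-x\in N\cap K_\Q=K$.

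We claim that $g'x=gx$ for some $g'\in\Ot(K)$. Embed $K$ primitively in an even unimodular lattice $\Lambda$, with orthogonal complement $T$, so that $\Lambda/T=K^\vee$. Lift $x$ to $\tilde x\in\Lambda$ and put $\tilde x'=\tilde x+(gx-x)$. The sublattices $T+\Z\tilde x$ and $T+\Z\tilde x'$ are primitive and nondegenerate, and there is an isometry between them fixing $T$ and sending $\tilde x$ to $\tilde x'$. The orthogonal complement of the first is $U\oplus(M\cap x^\perp)$. By Theorem \ref{T:nikulin} applied to the complements, the isometry extends to $\Lambda$. The extension fixes $T$, so its restriction to $K$ is the required $g'$.

Now $g''=g'^{-1}g\in\Ot(N)$ fixes $x$, so it preserves $N_1=U\oplus(L\cap x^\perp)$. Every $z_1\in N_1^\vee$ is the projection of some $z\in N^\vee$, and
$$g''z_1-z_1=g''z-z\in N\cap x^\perp=N_1.$$
Hence $g''\in\Ot(N_1)$. Since $L\cap x^\perp$ contains $h$, the induction hypothesis applies to it.
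\end{proof}

The next estimate is of a kind familiar from work on the cone conjecture; compare \cite[\S3]{MY}.

\begin{lem}\label{L:gram}
In a real quadratic space of signature $(1,n)$, let $a$ and $b$ lie in the closure of the same component of the positive cone. If $d^2\geq-2$ and $ad>0>bd$, then $|ad|\,|bd|\leq ab$.
\end{lem}
\begin{proof}
The vectors $a,b$ are independent, so $ab>0$ and they span a plane of signature $(1,1)$. The Gram determinant of $a,b,d$ is therefore nonnegative. That is,
$$2(ab)|ad|\,|bd|+a^2(bd)^2+b^2(ad)^2\leq-d^2\bigl((ab)^2-a^2b^2\bigr),$$
and the right side is at most $2(ab)^2$.
\end{proof}

\section{Kernels and moduli of complexes}\label{S:kernels}

The ideas of this section come from \cite[\S\S5--6]{LO1}; we state them in the form that we need.

By \cite{L}, the simple perfect complexes on $X/S$ without negative self-extensions form a $\G_m$-gerbe over a quasi-separated algebraic space $\sD_{X/S}$, locally of finite presentation over $S$. An equivalence $\Psi:\D(Y)\to\D(X)$ gives an open immersion
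$$Y\longrightarrow\sD_{X/S},\qquad y\longmapsto\Psi(\ms O_y).$$
On fibers this is \cite[Lemma 5.2]{LO1}, whose proof does not use the characteristic. The general case follows because $Y$ is flat over $S$.

\begin{lem}\label{L:smooth}
For $v\in N(X)$, the open subspace $\sD_{X/S}(v)$ of complexes with Mukai vector $v$ is smooth over $S$.
\end{lem}
\begin{proof}
We may assume that $S$ is noetherian and test on small extensions of Artinian local rings with algebraically closed residue field. The trace of the obstruction to lifting a complex is the obstruction to lifting its determinant \cite{LO3}. The latter vanishes because $v$ is defined over $S$. For a simple complex $E$ on a K3 surface, the trace $\Ext^2(E,E)\to H^2(\ms O)$ is dual to $H^0(\ms O)\to\Hom(E,E)$ and hence bijective.
\end{proof}

\begin{prop}\label{P:deform}
Let $\Psi_0:\D(Y_0)\to\D(X_0)$ be an equivalence of K3 surfaces over an algebraically closed field $k$, with kernel $P_0$. Let $X$ be a deformation of $X_0$ over an Artinian local ring $A$ with residue field $k$. If $\Psi_0(e_0)$ and $\Psi_0(e_2)$ lie in $N(X)$, then there are a deformation $Y$ of $Y_0$ and a perfect complex $P$ on $Y\times_AX$ lifting $P_0$. The pair $(Y,P)$ is unique up to isomorphism.
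\end{prop}
\begin{proof}
Let $Y$ be the open subspace of $\sD_{X/A}$ supported on $Y_0$. It is smooth over $A$ by Lemma \ref{L:smooth}. Let $\ms P$ be the universal complex, defined over the gerbe $\ms Y\to Y$. Choose $F\in\D(X)$ with $v(F)=\Psi_0(1,0,1)$. The pushforward of $\ms P\otimes F^\vee$ to $\ms Y$ has rank $1$, so its determinant $\ms L$ has weight $1$. Thus $\ms P\otimes\ms L^{-1}$ descends to a complex $P$ on $Y\times_AX$. Along the section $Y_0\to\ms Y$ defined by $P_0$, the bundle $\ms L$ is dual to $\det\Psi_0^{-1}(F|_{X_0})$, which is trivial. So $P$ lifts $P_0$.

Any other lift $(Y',P')$ defines a map $Y'\to Y$ of flat deformations of $Y_0$, which must be an isomorphism. Then $P'$ and $P$ differ by a line bundle on $Y$ which is trivial on $Y_0$. It is trivial because $H^1(Y_0,\ms O)=0$.
\end{proof}

\section{Moduli spaces of sheaves}\label{S:moduli}

In this section $X$ is projective, $H$ is a relatively ample line bundle with class $h$, and we write $L=L(X)$ and $N=N(X)$.

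\subsection{Chambers}\label{SS:chambers}
Let $v$ be admissible. There is an isotropic $w\in N$ with $\langle v,w\rangle=-1$, and $L_v=v^\perp/\Z v$ is identified with the orthogonal complement of $\Z v+\Z w$. Let $\mathbf H_v$ be the space of positive lines in $L_v\otimes\R$. For a geometric point $\bar s$, define $L_{v,\bar s}\supset L_v$ in the same way inside $N(X_{\bar s})$.

No root of $L_{v,\bar s}$ is orthogonal to $L_v$. Such a root would be orthogonal to $N$, so it would be a root of $\Pic(X_{\bar s})$ orthogonal to $h$. Also, the orthogonal complement of $L_v$ in $L_{v,\bar s}$ is negative definite. Hence the nonempty sets $\delta^\perp\cap\mathbf H_v$, for all $\bar s$ and all roots $\delta\in L_{v,\bar s}$, belong to the locally finite arrangement
\begin{equation}\label{E:walls}
\{\,d^\perp:d\in L_v^\vee,\ -2\leq d^2<0\,\}.
\end{equation}
We call the sets $\delta^\perp\cap\mathbf H_v$ \emph{walls}, and define $\Ch(v)$ to be the set of connected components of the complement of their union.

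Equivalences and stable isometries act on the sheaves $\ms N$, so they carry pairs $(v,C)$ with $C\in\Ch(v)$ to such pairs. For $v=e_2$, the classes that are ample on all fibers define a chamber $\Amp_X$.

\begin{prop}\label{P:exist}
Let $v$ be fine and $C\in\Ch(v)$. There are a fine moduli space $Y=M_H(v')$, which is a projective K3 surface over $S$, and an equivalence $\Phi:\D(Y)\to\D(X)$ with $\Phi(e_2,\Amp_Y)=(v,C)$.
\end{prop}
\begin{proof}
We are free to move $(v,C)$ by autoequivalences of $X$. As in \cite{O}, we use the shift, twists by line bundles, and the equivalence $\tau$ whose kernel is the ideal of the diagonal. The last acts by $\tau(r,l,s)=(s,-l,r)$. Let $L_0\subset L$ be the image of $\Pic(X)$.

\emph{Step 1: moving the chamber.} After a twist and an application of $\tau$ if necessary, $v=(r,l,s)$ has $r\neq0$. Then $v=r\exp(x)$, where $x=l/r$ and $\exp(x)=(1,x,x^2/2)$. Identify $L_\R$ with $L_v\otimes\R$ by $c\mapsto\theta_x(c)=(0,c,cx)$.

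In these coordinates, twisting by $b\in L_0$ replaces $x$ by $x+b$ and leaves $C$ unchanged. If $x^2\neq0$, then $\tau$ replaces $x$ by $x'=-2x/x^2$, and
$$\tau\theta_x(c)\equiv\theta_{x'}(-R_xc)\pmod{\exp(x')},$$
where $R_x$ is the reflection in $x$. So $\tau$ replaces $C$ by $R_xC$.

The set of $y\in L_\R$ with $y^2>0$ and $R_y(\R h)\in C$ is an open cone. It is nonempty, since it contains $h+c$ whenever $\R c\in C$, $c^2=h^2$ and $ch>0$. It therefore meets $x+L_0$. After a twist, $\tau$, and possibly a shift, we may thus assume that $r>0$ and $\R h\in C$. Further twists preserve both properties.

\emph{Step 2: removing strictly semistable sheaves.} Suppose that a geometric fiber $X_{\bar s}$ carries a strictly Gieseker semistable sheaf with Mukai vector $v$. Write the Mukai vectors of its stable factors as
$$v_i=\exp(x)\cdot(r_i,D_i,t_i),\qquad 0<r_i<r.$$
Then $rD_i\in\Pic(X_{\bar s})$ and $rt_i=-\langle v,v_i\rangle\in\Z$. Equality of the reduced Hilbert polynomials means that
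\begin{equation}\label{E:hilb}
D_ih=0,\qquad t_i+D_ix=0.
\end{equation}
We also have $\sum t_i=0$ and $v_i^2=D_i^2-2r_it_i\geq-2$, while $D_i^2\leq0$ by the Hodge index theorem. It follows that $-r\leq t_i\leq1$ and $D_i^2\geq-2-2r^2$.

Let $D_i'$ be the orthogonal projection of $D_i$ to $L_\Q$. It lies in $r^{-1}L^\vee\cap h^\perp$ and satisfies $D_i'^2\geq D_i^2$. So $(D_i',t_i)$ belongs to a finite set which depends neither on $\bar s$ nor on the choice of $x$ in its coset modulo $L_0$. Twist so that $t+D'x\neq0$ for every member $(D',t)$ of this set with $t\neq0$.

Now \eqref{E:hilb} forces all $t_i$ to vanish. Hence $v_1$ is orthogonal to $v$ and to $\theta_x(h)$, and $v_1^2=D_1^2$ is $0$ or $-2$. In the first case $v_1=(r_1/r)v$, although $v$ is primitive. In the second case $\R h$ lies on a wall. Both are impossible, so on every geometric fiber all semistable sheaves with Mukai vector $v$ are stable.

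\emph{Step 3: the moduli space.} Let $Y=M_H(v)\subset\sD_{X/S}(v)$ be the open subspace of stable sheaves. Over a base of finite type over $\Z$, semistable sheaves form bounded families and have projective moduli spaces \cite{La}. So the locus in the base carrying strictly semistable sheaves with Mukai vector $v$ is closed, and $Y$ is proper over its complement. By noetherian approximation $Y$ is proper over $S$. It is smooth by Lemma \ref{L:smooth}.

The geometric fibers of $Y$ in characteristic $0$ are nonempty and are K3 surfaces, by Mukai's theorems \cite[Theorem 1.4 and \S5]{M}. A geometric fiber of $X$ in characteristic $p$ lifts to characteristic $0$ together with $h$ and $l$, by Proposition \ref{P:flat}. The corresponding fiber of $Y$ is then a smooth proper specialization of a K3 surface, hence a K3 surface.

Since $v$ is fine, a determinant of cohomology trivializes the gerbe over $Y$, as in Proposition \ref{P:deform}. So there is a universal sheaf $\ms E$. Its transform $\Phi$ is an equivalence by the usual argument, which we recall to show that it works in any characteristic. On a geometric fiber, $\Ext^*(\ms E_y,\ms E_{y'})=0$ for $y\neq y'$ by stability, duality and $v^2=0$. The ring map $\Ext^*(\ms O_y,\ms O_y)\to\Ext^*(\ms E_y,\ms E_y)$ is bijective in degrees $0$ and $1$. It is bijective in degree $2$ because, by Serre duality, that part is a line spanned by products of classes of degree $1$. Now apply \cite[Theorems 2.3 and 3.3]{B1}.

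\emph{Step 4: the ample chamber.} We have $\Phi(e_2)=v$. Let $c\in L(Y)=e_2^\perp/\Z e_2$ be the class of $\Phi^{-1}(r\theta_x(h))$. We show that $-c$ is nef on each geometric fiber (compare \cite[Chapter 8]{HL}).

Let $B\subset Y_{\bar s}$ be an integral curve. Take a line bundle on $B$ of such large degree that its transform $F$ is a sheaf. The restriction of $\ms E$ to $B\times X_{\bar s}$ is torsion free, so $F$ is torsion free. The evaluation map $F\to\bigoplus_j\ms E_{y_j}$ at sufficiently many smooth points $y_j\in B$ is injective at the generic point of $X_{\bar s}$, hence injective. Its target is slope semistable, so
$$c\cdot B=\langle r\theta_x(h),v(F)\rangle=r\,c_1(F)h-\rk(F)\,lh\leq0.$$

Thus $-c$ is nef. It has positive square and is orthogonal to no root, because $\R h\in C$. So it is ample on every fiber. By \ref{SS:mukai} the space $Y$ is projective, and $\Phi(\Amp_Y)=C$.
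\end{proof}

\section{A Torelli theorem over a base}\label{S:torelli}

Let $X$ and $Y$ be K3 surfaces over $S$, not necessarily projective. Let $\varphi=\Phi\gamma$, where $\gamma$ is a stable isometry of $X$ and $\Phi:\D(X)\to\D(Y)$ is an equivalence. Following \cite{LO1}, we call $\varphi$ \emph{filtered} if $\varphi(e_2)=\pm e_2$. On the subquotients $e_2^\perp/e_2$ it then induces isometries
$$\bar\varphi:\Pic_{X/S}\to\Pic_{Y/S},\qquad\bar\varphi:H^2(X_{\bar s},\Q_\ell(1))\to H^2(Y_{\bar s},\Q_\ell(1)).$$

\begin{thm}\label{T:torelli}
Suppose that $\varphi$ is filtered and that, on each geometric fiber, $\bar\varphi$ or $-\bar\varphi$ carries the ample cone to the ample cone. Then there is a unique $S$-isomorphism $f:X\to Y$ such that $f_*=\pm\bar\varphi$ on $H^2(X_{\bar s},\Q_\ell(1))$ for all $\bar s$ and all $\ell$ invertible at $\bar s$.
\end{thm}

The sign is dictated by the ample cones. The hypothesis on a fiber can be checked on a single ample class, since the ample cone is a Weyl chamber.

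We use three known facts.
\begin{enumerate}
\item[(i)] The automorphism group of a K3 surface over an algebraically closed field acts faithfully on $H^2(-,\Q_\ell)$ for each $\ell$ prime to the characteristic. For all positive characteristics this is \cite[Theorem 1.4]{Ke}, which completes a result of Ogus.
\item[(ii)] The space $\Isom_S(X,Y)$ is unramified over $S$, because K3 surfaces have no nonzero vector fields \cite{RS}.
\item[(iii)] The scheme of isomorphisms between two polarized K3 surfaces is finite over the base, by the theorem of Matsusaka and Mumford \cite{MM}.
\end{enumerate}

\begin{proof}
By (i) and (ii), $f$ is unique, even if the condition is imposed for only one $\ell$ at each point. We prove existence in four steps.

\emph{Step 1: $S$ is the spectrum of an algebraically closed field of characteristic $0$.} By the Lefschetz principle and (ii), we may take the field to be $\C$. Then $\pm\bar\varphi$ is an integral Hodge isometry preserving the ample cones, and the global Torelli theorem applies.

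\smallskip
In the next two steps $S=\Spec A$, where $A$ is Artinian local with algebraically closed residue field of characteristic $p>0$. We write $X_0$ and $Y_0$ for the closed fibers. A high $p$-power of any line bundle on $X_0$ extends to $X$, so $X$ has an ample class $h$. Composing $\Phi$ with a shift and a twist, which changes $\bar\varphi$ at most by a sign, we may assume that $\varphi$ fixes $e_0$ and $e_2$.

\emph{Step 2: $S=\Spec A$ and $\gamma\in\Ot(U\oplus M)$, with $M\subset L(X)$ of rank at most $5$.} Let $R$ be the universal deformation ring of $(X_0,M+\Z h)$ and $\ms X/R$ the algebraized universal family. Then $X$ is the pullback of $\ms X$ along a map $R\to A$, and $\gamma$ is a stable isometry of $\ms X$.

The vectors $\Phi^{-1}(e_i)=\gamma(e_i)$ lie in $U\oplus M$. By Proposition \ref{P:deform}, the surface $Y_0$ and the kernel of $\Phi^{-1}$ on the closed fiber deform compatibly over all Artinian quotients of $R$. The ample class $h'=\pm\bar\varphi(h)$ extends to these deformations. By Grothendieck's existence theorem and its version for complexes \cite[Proposition 3.6.1]{L}, we obtain a projective K3 surface $\ms Y/R$ and an equivalence $\D(\ms X)\to\D(\ms Y)$. By the uniqueness in Proposition \ref{P:deform}, these pull back to $Y$ and $\Phi$.

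The scheme $I=\Isom_R((\ms X,h),(\ms Y,h'))$ is finite and unramified over the strictly henselian ring $R$. It is thus a disjoint union of closed subschemes $I_j\subset\Spec R$, one for each polarized isomorphism $f_j:X_0\to Y_0$.

By Proposition \ref{P:flat}, every generic point $\eta$ of $\Spec R$ has characteristic $0$. Step 1 gives a geometric point of $I$ over $\eta$ which induces $\pm\bar\varphi$. If it lies in $I_j$, then by specialization $f_j$ induces $\pm\bar\varphi$ for all $\ell\neq p$. By (i), the index $j$ does not depend on $\eta$. So a single $I_j$ contains all the generic points. Since $R$ is reduced, again by Proposition \ref{P:flat}, we get $I_j=\Spec R$. Pulling back to $A$ gives $f$.

\emph{Step 3: $S=\Spec A$ and $\gamma$ is arbitrary.} Let $\iota$ act on $\prod_{\ell\neq p}\widetilde H(X_0,\Q_\ell)$ by $1$ on $H^0\oplus H^4$ and by $-1$ on $H^2$. Conjugation by $\iota$ takes the action of a kernel to the action of its dual. So the operators $\Psi$ and $\Psi\iota$, with $\Psi$ an autoequivalence of $X/A$, form a group $G$. We claim that $G$ contains $\Ot(N(X))$.

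By Lemma \ref{L:generate} it suffices to treat $g\in\Ot(U\oplus M)$ with $\rk M\leq5$. The vector $ge_2$ is fine because $X/A$ has a section. Proposition \ref{P:exist} gives an equivalence $\Theta:\D(Z)\to\D(X)$ with
$$\Theta(e_2,\Amp_Z)=g(e_2,\Amp_X).$$
After twisting on $Z$, the map $\Theta^{-1}g$ fixes $e_0$ and $e_2$. Step 2 gives an isomorphism $u:X\to Z$ such that $\Theta^{-1}g$ equals $u_*$ or $u_*\iota$. Hence $g\in G$, and the claim follows.

In particular $\gamma$ equals $\Psi$ or $\Psi\iota$ for an autoequivalence $\Psi$. Now apply Step 2 to the equivalence $\Phi\Psi$, with $M=0$ and the identity as stable isometry.

\emph{Step 4: the general case.} By uniqueness, it suffices to construct $f$ \'etale locally near a given point $s\in S$. By Steps 1 and 3 the theorem holds on each geometric fiber. So by (i) it is enough to verify the condition on $f_*$ for one prime $\ell$ invertible near $s$.

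Near $s$, the surfaces, the kernel and the finitely many classes defining $\gamma$ descend to a connected scheme $S_0$ of finite type over $\Z[1/\ell]$. Let $s_0$ be the image of $s$. The condition on ample cones holds at $s_0$. Spreading out an ample line bundle, we see that it holds on a dense open subset of the closure of $s_0$, and hence at a closed point $t$ of that closure.

The residue field of $t$ is finite. Let $(O,\mathfrak m)$ be the strict henselization of $S_0$ at $t$. Step 3 gives isomorphisms over all the rings $O/\mathfrak m^n$, with a common closed fiber $f_{\bar t}$. By (ii), the local ring of $\Isom_O(X,Y)$ at $f_{\bar t}$ is a quotient $O/J$. We have just seen that $J\subset\mathfrak m^n$ for all $n$, so $J=0$.

Hence $f_{\bar t}$ extends to an isomorphism $f$ over a connected \'etale neighborhood $V$ of $t$. The maps of lisse sheaves $f_*$ and $\pm\bar\varphi$ agree at $\bar t$, so they agree on $V$. The image of $V$ is open and contains $t$, so it contains $s_0$. Pulling back to $S$ finishes the proof.
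\end{proof}

\section{Flops}\label{S:flops}

Our flops are modelled on the elementary modifications of Burns and Rapoport \cite{BR}, constructed over discrete valuation rings by Liedtke and Matsumoto \cite{LM}. Since $S$ is arbitrary, we follow Bridgeland \cite{B2} in defining them as moduli spaces of point objects.

\subsection{Weyl groups}
Let $X_0$ be a K3 surface over an algebraically closed field. Its Weyl group is a Coxeter group on the reflections $s_C$ in the smooth rational curves, and it acts simply transitively on the Weyl chambers in the positive cone \cite[Chapter 8]{H2}. The spherical twist $T_C$ in $\ms O_C(-1)$ acts on $N(X_0)$ as $s_C$. These twists satisfy the braid relations of the Weyl group \cite[Propositions 2.12 and 2.13]{ST}. So a reduced word $w=s_{C_1}\cdots s_{C_n}$ gives an autoequivalence $T_w=T_{C_1}\cdots T_{C_n}$ which depends only on $w$.

Let $I(w)$ be the set of effective roots that are negative on the image of the ample cone under $w$. It is finite and determines $w$. If $w\neq1$ it contains a smooth rational curve, and for every such curve $C\in I(w)$ we have
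\begin{equation}\label{E:coxeter}
I(s_Cw)=s_C\bigl(I(w)\setminus\{C\}\bigr),\qquad T_w=T_CT_{s_Cw}.
\end{equation}

\begin{defn}
Let $X/S$ be a K3 surface. A \emph{flopping locus} is an open subspace $\Delta\subset\Pic_{X/S}$, finite over $S$, each of whose geometric fibers has the form $\Delta_{\bar s}=I(w_{\bar s})$. The \emph{flop} $X^\Delta$ is the subset of $\sD_{X/S}$ whose geometric points over $\bar s$ are the objects $T_{w_{\bar s}}(\ms O_x)$ with $x\in X_{\bar s}$.
\end{defn}

\begin{prop}\label{P:flop}
The subset $X^\Delta$ is open and is a K3 surface over $S$. There is an equivalence $\Psi:\D(X^\Delta)\to\D(X)$ with $\Psi(e_2)=e_2$ such that $\bar\Psi$ carries the ample cone of $X^\Delta_{\bar s}$ to the image under $w_{\bar s}$ of the ample cone of $X_{\bar s}$. If $\Delta$ is \'etale over $S$, for instance if $S$ is the spectrum of a field, then $X^\Delta\cong X$.
\end{prop}

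The construction commutes with base change. So $X^\Delta$ and $X$ have the same fibers, and they agree away from the image of $\Delta$ in $S$.

\begin{proof}
The second assertion follows from the first. Indeed, the objects in question have Euler characteristic $1$, so the determinant of cohomology trivializes the gerbe and there is a universal complex. On a geometric fiber it is the kernel of $T_{w_{\bar s}}$, up to a line bundle on $X^\Delta_{\bar s}$. The first assertion is \'etale local on $S$.

\emph{The elementary case.} Suppose that $\Delta\to S$ is a closed immersion and that the corresponding class is represented by a divisor $\ms C\cong\mathbf P^1_\Delta$ in $X\times_S\Delta$. We may assume that $S$ is noetherian. Over $S\setminus\Delta$, the set $X^\Delta$ is the image of the open immersion $x\mapsto\ms O_x$. Over $\Delta$ it is the image of the open immersion defined by the relative twist in $\ms O_{\ms C}(-1)$. Thus $X^\Delta$ is constructible and quasi-compact.

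To prove that it is open, we check stability under generization. The only case to consider is that of a discrete valuation ring $V$ over $S$ whose generic point lies outside $\Delta$, and a point of $\sD_{X/S}(V)$ given by a complex $E$ with closed fiber $T_C(\ms O_x)$. We may enlarge $V$ freely. The closed fiber is supported on $C\cup\{x\}$ and has cohomology only in degrees $-1$ and $0$.

Suppose that the support of the generic fiber contains a geometrically integral curve $B$. Then $B$ specializes to $nC$ for some $n\geq1$, and $-2\leq B^2=-2n^2$ gives $n=1$. So the class of $B$ is a $V$-point of $\Pic_{X/S}$ whose closed point lies in the open subspace $\Delta$. This contradicts the assumption on $V$.

The generic fiber of $E$ therefore has finite support. It is simple and has no negative self-extensions, so it is a shifted skyscraper sheaf \cite[Lemma 4.5]{H1}. It sits in degree $-1$ or $0$ by semicontinuity, and in even degree because its Mukai vector is $e_2$. So it is a skyscraper sheaf. This proves that $X^\Delta$ is open. It is smooth by Lemma \ref{L:smooth}, and its geometric fibers are those of $X$.

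For separatedness, let $E$ and $E'$ define $V$-points of $X^\Delta$ with isomorphic generic fibers. Their closed fibers $E_0$ and $E_0'$ are images of skyscraper sheaves under a single equivalence. So there are no negative extensions between $E_0$ and $E_0'$, and every nonzero map $E_0\to E_0'$ is an isomorphism. It follows that $\Hom(E,E')$ is free of rank one and that a generator is nonzero on the closed fiber. That generator is an isomorphism.

Properness can now be checked after base change to a discrete valuation ring $V$. Embed $X^\Delta_V$ as a dense open subspace of an integral proper algebraic space over $V$ \cite{CLO}. The generic fibers agree. The closed fiber of the compactification is connected by Zariski's connectedness theorem, and it contains the closed fiber of $X^\Delta_V$ as a nonempty open and closed subset. So the embedding is surjective.

\emph{The general case.} We work near $\bar s$ and use induction on $n=\#\Delta_{\bar s}$. If $n=0$, then $X^\Delta=X$ near $\bar s$. Otherwise, on an \'etale neighborhood, the finite unramified scheme $\Delta$ is a disjoint union of closed subschemes $\Delta_1,\dots,\Delta_n$ of $S$. Number them so that the fiber of $\Delta_1$ is a smooth rational curve $C$. Since $H^1(\ms O(C))=0$, after shrinking we find that $\Delta_1$ is an elementary flopping locus.

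Let $\Psi_1:\D(X_1)\to\D(X)$ be the equivalence attached to $X_1=X^{\Delta_1}$. By \eqref{E:coxeter}, applied at the points of $\Delta_1$, the subspace $\Delta'=\bar\Psi_1^{-1}(\Delta\setminus\Delta_1)$ is a flopping locus on $X_1$, and the isomorphism $\sD_{X_1/S}\to\sD_{X/S}$ induced by $\Psi_1$ carries $X_1^{\Delta'}$ to $X^\Delta$. Here we normalize $\Psi_1$ so that the determinant of the pushforward of its kernel to $X_1$ is trivial. Since $T_C(\ms O)=\ms O$, its geometric fibers are then exactly the twists $T_C$ over $\Delta_1$ and the identity elsewhere. This completes the induction.

If $\Delta$ is \'etale, then locally $\Delta_1=S$ at every stage. So \'etale locally there is an isomorphism $X\to X^\Delta$ given on geometric fibers by $x\mapsto T_{w_{\bar s}}(\ms O_x)$. These isomorphisms glue because $\Isom_S(X,X^\Delta)$ is unramified.
\end{proof}

\begin{cor}\label{C:flop}
Let $\Phi:\D(X)\to\D(Y)$ be an equivalence and $\gamma$ a stable isometry of $X$. If $\varphi=\Phi\gamma$ is filtered, then $Y$ is isomorphic to a flop of $X$.
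\end{cor}
\begin{proof}
At each geometric point let $\epsilon$ be the sign for which $\epsilon\bar\varphi$ preserves the positive cones. Let $\Delta\subset\Pic_{X/S}$ be the set of effective roots $\delta$ such that $\epsilon\bar\varphi(\delta)$ is not effective. Then $\Delta_{\bar s}=I(w_{\bar s})$, where $w_{\bar s}$ carries the ample cone of $X_{\bar s}$ to the preimage under $\epsilon\bar\varphi$ of the ample cone of $Y_{\bar s}$.

We check that $\Delta$ is a flopping locus, and for this we may assume that $S$ is noetherian. The sign $\epsilon$ is constant under specialization, since an ample class specializes into the positive cone. So $\epsilon$ is locally constant. Effectivity is a closed condition, and exactly one of the roots $\pm\delta$ is effective. Hence $\Delta$ is open and closed in $\Pic_{X/S}$.

Stratify $S$ so that over each stratum $X$ and $Y$ have ample classes $a$ and $a'$. Lemma \ref{L:gram}, with $b=\epsilon\bar\varphi^{-1}(a')$, gives $0<a\delta\leq ab$ for $\delta\in\Delta$. So $\Delta$ is quasi-compact. It is proper by the valuative criterion, and hence finite.

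With $\Psi$ as in Proposition \ref{P:flop}, the map $\varphi\Psi=(\Phi\Psi)(\Psi^{-1}\gamma\Psi)$ satisfies the hypotheses of Theorem \ref{T:torelli}. Therefore $X^\Delta\cong Y$.
\end{proof}

Theorem \ref{T:introtorelli} follows from Proposition \ref{P:flop}, Corollary \ref{C:flop} and Theorem \ref{T:torelli}.

\section{Partners as moduli spaces}\label{S:partners}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $\Phi:\D(Y)\to\D(X)$ be an equivalence. The vector $v=\Phi(e_2)$ is fine, since it pairs to $1$ with the Mukai vector of $\Phi(\ms O_Y[1])$. Let $C=\Phi(\Amp_Y)$ if $Y$ is projective, and let $C\in\Ch(v)$ be arbitrary otherwise. Proposition \ref{P:exist} gives an equivalence $\Theta:\D(M_H(v'))\to\D(X)$ realizing $(v,C)$, and $\Phi^{-1}\Theta$ is filtered.

By Corollary \ref{C:flop}, $Y$ is a flop of $M_H(v')$. If $Y$ is projective, then $Y\cong M_H(v')$ by Theorem \ref{T:torelli}. Conversely, a flop of a partner is a partner by Proposition \ref{P:flop}.
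\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
Every element of $\Gamma$ has the form $\Psi g$, with $\Psi$ an autoequivalence and $g\in\Ot(N)$. So $\Gamma$ acts on the pairs $(v,C)$ with $v$ admissible. To a projective partner $Y$ we attach the class of $\Phi(e_2,\Amp_Y)$, for any equivalence $\Phi:\D(Y)\to\D(X)$. This class does not depend on $\Phi$, and every pair with $v$ fine arises, by Proposition \ref{P:exist}.

Suppose that $\Psi g$ carries the pair of $(Y_1,\Phi_1)$ to that of $(Y_2,\Phi_2)$. Then
$$\Phi_2^{-1}\Psi g\Phi_1=(\Phi_2^{-1}\Psi\Phi_1)(\Phi_1^{-1}g\Phi_1)$$
satisfies the hypotheses of Theorem \ref{T:torelli}, so $Y_1\cong Y_2$. This gives the bijection. If $X$ has a section, then all admissible vectors are fine by \ref{SS:mukai}, and the formula follows.
\end{proof}

\section{Finiteness results}\label{S:finite}

We now prove parts (2) and (3) of Theorem \ref{T:main}. Write $L=L(X)$ and $N=N(X)$. The definition of an admissible vector makes sense whether or not $X$ is projective.

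\begin{lem}\label{L:vectors}
The number of orbits of admissible vectors under stable isometries is finite and depends only on $N$.
\end{lem}
\begin{proof}
Only finiteness needs proof. Suppose first that $L$ is nondegenerate. Each $L_v$ has the same rank and discriminant as $L$, so the lattices $L_v$ fall into finitely many isometry classes. If $L_v\cong L_{v'}$, then $v$ and $v'$ lie in the same $\Or(N)$-orbit. Finally, $\Ot(N)$ has finite index in $\Or(N)$.

Otherwise $N=N_0\oplus\Z z$, where $z$ generates the radical. An admissible vector has the form $v=v_0+nz$ with $v_0$ admissible in $N_0$. Using $\Ot(N_0)$, we move $v_0$ into a finite set. Choose an isotropic $w_0\in N_0$ with $\langle v_0,w_0\rangle=-1$. For any $m$, the vectors $v_0+mz$ and $w_0$ span a unimodular plane. The stable isometry defined by $-1$ on this plane sends $v$ to $-v_0+(n-2m)z$, and we can arrange that $n-2m\in\{0,1\}$.
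\end{proof}

\begin{lem}\label{L:chambers}
If $X$ is projective and $v$ is admissible, the number of $\Ot(L_v)$-orbits in $\Ch(v)$ is bounded in terms of $L_v$.
\end{lem}
\begin{proof}
The arrangement \eqref{E:walls} depends only on $L_v$ and contains all the walls. So it suffices to show that $\Or(L_v)$ has finitely many orbits on the components of its complement. By reduction theory \cite[Chapter II]{AMRT}, there is a rational polyhedral cone $\Pi$ in the closed positive cone whose translates cover $\mathbf H_v$. It is enough to show that only finitely many hyperplanes $d^\perp$ of \eqref{E:walls} meet the interior of $\Pi$.

Fix a finite set of generators of $\Pi$ in $L_v$. If $d^\perp$ meets the interior, two of these generators satisfy $ad>0>bd$. By Lemma \ref{L:gram} the nonzero integers $ad$ and $bd$ are bounded. Since $(a+b)^2>0$ and $d^2\geq-2$, this leaves finitely many $d\in L_v^\vee$.
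\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $\Phi_i:\D(Y_i)\to\D(X)$ be equivalences for $i=1,2$. If a stable isometry $\gamma$ sends $\Phi_1(e_2)$ to $\Phi_2(e_2)$, then $(\Phi_2^{-1}\Phi_1)(\Phi_1^{-1}\gamma\Phi_1)$ is filtered. So $Y_2$ is a flop of $Y_1$ by Corollary \ref{C:flop}. Together with Lemma \ref{L:vectors}, this proves the assertion about flops.

If $X$ has a projective partner, we may replace $X$ by it without changing $N$. Lemmas \ref{L:vectors} and \ref{L:chambers} bound the number of $\Ot(N)$-orbits of pairs $(v,C)$ in terms of $N=U\oplus L$. Now apply Theorem \ref{T:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $v$ be admissible. The discriminant forms of $L$ and $L_v$ are both identified with that of $N$. By Theorem \ref{T:nikulin} there is an isometry $L\to L_v$ compatible with these identifications. It extends to an element of $\Ot(N)$ sending $e_2$ to $v$. As above, every partner is then a flop of $X$.

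It remains to check cases (a)--(c). Let $q$ be a prime. Multiplication by $q$ on $\Pic_{X/S}$ is finite, unramified and injective on geometric points, so it is a closed immersion. If $q$ is invertible on $S$ it is also open, because its image is the kernel of the Kummer map to a finite \'etale group scheme. Take $\bar s$ to be any geometric point in case (a), and a geometric generic point in cases (b) and (c). It follows that $L$ is primitive in $\Pic(X_{\bar s})$.

In cases (a) and (b), $L/qL$ therefore embeds in $H^2(X_{\bar s},\mu_q)$ if $q$ is invertible at $\bar s$. Otherwise $L\otimes\kappa(\bar s)$ embeds in $H^1(X_{\bar s},\Omega^1)$, by \ref{SS:facts}(i). Both targets are nondegenerate of dimension at most $22$. So the radical of the bilinear form on $L/qL$ has dimension at most $22-\rho\leq\rho-2$. This dimension is the minimal number of generators of the $q$-part of $L^\vee/L$.

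In case (c), $L$ is the Picard lattice of a supersingular K3 surface, and $L^\vee/L$ is generated by $20$ elements by \ref{SS:facts}(ii).
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}[Infinitely many non-projective partners]
Let $X$ be a non-isotrivial projective K3 surface over a smooth complex curve $S$, whose geometric generic fiber has Picard number $1$.

Infinitely many fibers contain $(-2)$-curves, by the usual density argument. Let $\omega(t)$ be the period on a small disc around $t_0$. Since it is not constant, some real isotropic vector $u$ in the K3 lattice tensored with $\R$ is orthogonal to $\omega(t_0)$ but not to all $\omega(t)$. The line $\R u$ is a limit of lines spanned by roots: rational isotropic lines are dense, and for a primitive isotropic $u'$ one uses the roots $\delta+nu'$ with $\delta\perp u'$. By Hurwitz's theorem, some root is orthogonal to $\omega(t)$ for some $t$ in the disc.

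A $(-2)$-curve in $X_s$ is an isolated point of $\Pic_{X/S}$, so it defines a flopping locus $\Delta$. The generically ample generator of $L(X^\Delta)\cong\Z$ fails to be ample exactly over $s$. Different points $s$ thus give non-isomorphic partners.
\end{example}

\begin{example}[A nontrivial projective flop with $\rho=13$]
Let $L=U\oplus E_8\oplus A_3\subset P=U\oplus E_8\oplus A_4$, with the root lattices negative definite. No root of $P$ is orthogonal to $L$. So there is a complex K3 surface $X_0$ with Picard lattice $P$ on which $L$ contains an ample class. Let $X/S$ be a projective family which is a connected \'etale chart through $X_0$ of the moduli space of $L$-polarized K3 surfaces. Then $L(X)=L$.

A Weyl chamber of $L$ has $14$ faces. Its diagram is that of a section together with fibers of types $\widetilde E_8$ and $\widetilde A_3$. Indeed, Vinberg's finite volume criterion \cite{V} applies, since the maximal parabolic subdiagrams $\widetilde E_8+\widetilde A_3$ and $\widetilde D_{11}$ have rank $11$. The stabilizer of the Weyl chamber in $\Or(L)/\{\pm1\}$ therefore has order at most $2$.

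Take a general positive $a\in(U\oplus E_8)_\R$. The points $a+y$, with $y=(y_1>\dots>y_4)\in A_3\otimes\R$ small, lie in one Weyl chamber of $L$. The roots of $A_4$ give the walls $y_i=0$, and the number of positive $y_i$ can be $1$, $2$ or $3$. So this Weyl chamber contains at least three members of $\Ch(e_2)$, and they form at least two $\Or(L)$-orbits. By Theorem \ref{T:count}, $X$ has a projective partner not isomorphic to $X$. It is a flop of $X$ by Theorem \ref{T:main}(3).
\end{example}

\begin{example}[The hypotheses in part (3)]\label{E:genus}
We use a classical spinor norm computation. Let $L$ be an even hyperbolic lattice of rank $\rho\geq3$, unimodular away from $2$ and $17$, with
$$L\otimes\Z_{17}\cong\langle1,17^2,\dots,17^{2(\rho-1)}\rangle.$$
The group $\Or(L\otimes\Z_{17})$ is generated by reflections. If a vector defines such a reflection, exactly one term in the diagonal expression for its square has minimal valuation. So all spinor norms on this group are squares.

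Let $L'$ be obtained from $L$ by applying, at the prime $17$ only, the reflection in a vector whose square is a non-square unit. An isometry $L\to L'$ would have spinor norm of even valuation at every odd prime, and so equal to $\pm1$ or $\pm2$ modulo squares. This spinor norm would also be a non-square in $\Q_{17}$, which is impossible. Thus $L'\not\cong L$, whereas $U\oplus L'\cong U\oplus L$ by Theorem \ref{T:nikulin}.

By Proposition \ref{P:exist}, a projective $X/S$ with a section and with $L(X)=L$ has a partner with Picard lattice $L'$. This partner is not a flop of $X$. Here are two instances.

(a) The lattice $\langle2,-2\cdot17^2,\dots,-2\cdot17^{20}\rangle$ has rank $11$, so it embeds primitively in the K3 lattice \cite[Theorem 1.12.4]{N} and is the Picard lattice of a complex K3 surface. It also occurs over algebraically closed fields in infinitely many positive characteristics. To see this, take a point over a number field on the corresponding component of the stack $\ms M_L$ of the appendix, and an ordinary reduction of it in characteristic $p>17$ \cite{BZ}. A component of $\ms M_L\otimes\overline{\mathbf F}_p$ through the reduction has dimension at least $9$. By \eqref{E:dim} and \ref{SS:facts}(i), its geometric generic member has Picard number $11$. The lattice $L$ stays primitive at $2$ and $17$, as in the proof of Theorem \ref{T:main}(3), so it is the whole Picard lattice. Hence $12$ cannot be replaced by $11$.

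(b) Let $X_0$ be an ordinary K3 surface over $k=\overline{\mathbf F}_{17}$ with Picard lattice $P=U\oplus E_8^2$, such as the Inose surface of two non-isogenous ordinary elliptic curves. Since $P\otimes\Z_{17}$ has an orthonormal basis, $P$ has a sublattice $L$ of $17$-power index of the above type. By \cite[\S2]{D2}, the deformations of $X_0$ correspond to the homomorphisms to $\widehat\G_m$ from a free $\Z_{17}$-module having $P\otimes\Z_{17}$ as a direct summand, and a line bundle extends exactly when its class is in the kernel. The tautological character of $P/L$ thus gives a deformation $X$ over the Artinian ring $k[P/L]$ with $L(X)=L$. Here $\rho=18$.
\end{example}

\appendix

\section{Deformations with a few line bundles}

The following statement is close to results of Deligne \cite{D1}, of Lieblich and Olsson \cite[Appendix A]{LO1}, and of Bragg \cite{Bra}. We give a proof because we need it for $p=2$ and for subgroups that are not saturated.

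\begin{prop}\label{P:flat}
Let $X_0$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$, and let $W=W(k)$. Let $M\subset\Pic(X_0)$ be a subgroup of rank $m\leq10$ containing an ample class $h$. Then the universal deformation ring $R$ of $(X_0,M)$ is reduced and flat over $W$.
\end{prop}

\subsection{Two known results}\label{SS:facts}
Let $Z$ be a K3 surface over an algebraically closed field $\kappa$.
\begin{enumerate}
\item[(i)] If $Z$ is not supersingular, then $c_1:\Pic(Z)\otimes\kappa\to H^1(Z,\Omega^1)$ is injective. In positive characteristic this is \cite[Proposition 10.3]{GK}.
\item[(ii)] If $Z$ is supersingular, then $\Pic(Z)$ has rank $22$ by the Tate conjecture (see \cite{MP}, and \cite{KM} for $p=2$). Its discriminant group is $(\Z/p)^{2\sigma}$ with $\sigma\leq10$ \cite{A,RS}.
\end{enumerate}
In case (ii), $\Pic(Z)\otimes W(\kappa)$ has colength $\sigma$ in the unimodular lattice $H^2_{\mathrm{cris}}(Z)$. So its image in de Rham cohomology has dimension at least $12$. This image lies in $\mathrm{Fil}^1$, and $\mathrm{Fil}^2$ is a line. Hence $c_1(\Pic Z)$ spans a subspace of $H^1(Z,\Omega^1)$ of dimension at least $11$.

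\begin{proof}[Proof of Proposition \ref{P:flat}]
Let $\ms M_M$ be the stack of K3 surfaces with an isometric map from $M$ to the relative Picard group that takes $h$ to an ample class. It is a Deligne--Mumford stack locally of finite type over $\Z$. The ring $R$ is a complete local ring of $\ms M_M\otimes W$, and by \cite{D1}
$$R=W[[t_1,\dots,t_{20}]]/(f_1,\dots,f_m).$$
The relative tangent space at a geometric point $Z$ is the annihilator of $c_1(M)$ in $H^1(Z,T_Z)$. By (i), the stack is smooth in characteristic $0$.

Let $\ms Z$ be an irreducible component of $\ms M_M\otimes k$, let $Z$ be its geometric generic member, and let $P=\Pic(Z)$. The closure of the point $Z$ in $\ms M_P\otimes k$ dominates $\ms Z$. Bounding the dimension of this closure by that of the tangent space at $Z$, we get
\begin{equation}\label{E:dim}
\dim\ms Z\leq20-\dim\bigl(\text{span of $c_1(P)$ in $H^1(Z,\Omega^1)$}\bigr).
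\end{equation}
By \ref{SS:facts}, the right side is at most $20-m$ whether or not $Z$ is supersingular.

So $\dim R/pR\leq20-m$. It follows that $f_1,\dots,f_m,p$ is a regular sequence, and $R$ is flat over $W$. The same argument applies at every $k$-point. Thus $\ms M_M\otimes W$ is flat over $W$ with smooth generic fiber, and is therefore reduced. By excellence, $R$ is reduced.
\end{proof}

\end{document}
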